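\documentclass[10pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{Prod}[theo]{Proposition-Definition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand*\proofname{\upshape{\bfseries{Proof}}}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\tD}{\tilde{\mathcal D}}
\newcommand{\K}{\check{\mathcal K}}
\newcommand{\OG}{\mathcal O_{\mathcal G}}
\newcommand{\OGB}{\mathcal O_{\mathcal G}^{\mathcal B}}
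\newcommand{\Z}{\mathbb Z}
\newcommand{\uk}{\underline{k}}
\newcommand{\ul}{\underline{l}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\MIC}{\mathrm{MIC}_{\mathrm{PD}}}
\newcommand{\HIG}{\mathrm{HIG}_{\mathrm{PD}}}

\title{A short proof of the log global Cartier transform of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X\to S$ be an integral log smooth morphism of fine log schemes of characteristic $p$ whose $(m+1)$-st Frobenius twist is lifted modulo $p^2$. Ohkawa's log global Cartier transform is an equivalence between certain indexed $\cD^{(m)}_{X/S}$-modules and certain indexed Higgs modules. We prove this equivalence by diagonalizing finitely many commuting operators which satisfy $y^p=y$. The proof uses no Azumaya algebra, Morita theorem, descent theorem or crystalline site. It gives the same functor under the same hypotheses, together with its compatibility with the log Frobenius descent.
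\end{abstract}

\section{Introduction}

The Cartier transform of Ogus and Vologodsky \cite{OV} is a counterpart in characteristic $p$ of Simpson's correspondence \cite{Si}. Schepler \cite{S} carried it over to log schemes, and Gros, Le Stum and Quir\'os \cite{GLQ} studied it for Berthelot's differential operators of level $m$. Ohkawa \cite{O1} combined the two generalizations. In this article we give a short proof of his theorem.

Let us recall the statement. Let $X\to S$ be an integral log smooth morphism of fine log schemes of characteristic $p$, let $X\to X'$ be its $(m+1)$-st relative Frobenius, and suppose that $X'\to S$ is lifted modulo $p^2$. Let $\cA$ and $\cB$ be the indexed algebras of Lorenzon \cite{L} and Montagnon \cite{M}, and put $\tD=\cA\otimes\cD^{(m)}_{X/S}$ and $\OG=\hat\Gamma_{\cdot}\cT_{X'/S}$. The theorem \cite[Theorem 5.19]{O1} says that indexed $\tD$-modules with an action of $\OG$ extending the $p^{m+1}$-curvature are equivalent to indexed $\cB\otimes\OG$-modules. The equivalence is given by a module $\K$ built from the liftings of Frobenius.

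Ohkawa's proof has two halves. In the first, he constructs the curvature map, determines the center of $\tD$ and proves that $\tD$ is an indexed Azumaya algebra, using Montagnon's theorem that $\cA$ is locally free over $\cB$. In the second, he constructs $\K$ on a log crystalline site of level $m$ and computes its curvature. Schepler's splitting criterion and indexed Morita theorem then give the result. The later construction by gluing local transforms \cite{O2} also rests on the Azumaya property, as does Fersi's recent topos-theoretic version in level $0$ \cite{F}. Other approaches are known in level $0$. Lan, Sheng and Zuo \cite{LSZ} obtain the transform of objects of exponent at most $p-1$ by twisting Cartier descent (see \cite{LSYZ} for normal crossing divisors), and Terentiuk \cite{T} recovers the theorem of \cite{OV} by means of stacks.

Our proof starts from the following relations, valid in any system of log coordinates $t_1,\dots,t_r$:
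\[
\partial_{i,p^s}^{\,p}=\partial_{i,p^s}\quad(s<m),\qquad \partial_{i,p^m}^{\,p}-\partial_{i,p^m}=\partial_{i,p^{m+1}}.
\]
Here $\partial_{i,k}$ is the standard operator of order $k$ in the $i$-th variable. The curvature $\partial_{i,p^{m+1}}$ acts on our modules as an element $\xi_i\in\OG$, and $\xi_i^p=0$ because $\xi_i$ has divided powers. Hence the operators $\partial_{i,p^s}$ $(s<m)$ and $\partial_{i,p^m}+\xi_i$ all satisfy $y^p=y$, and every module is the direct sum of their joint eigenspaces. The coordinates define units of $\cA$, which permute these eigenspaces transitively. So a module is recovered from the joint kernel, and this kernel is its Cartier transform. The same relations reduce the study of $\K$ to a computation in order $p^m$, and this computation also shows that the curvature map is well defined.

The paper is organized as follows. In the second section, we recall the definitions and the coordinate formulas of \cite{M}. These formulas and basic facts on log smooth morphisms \cite{K} are all that the main proof takes from the literature; no result of \cite{O1} is used. In the third section, we prove the relations above (Lemma \ref{AS}) and construct $\K$ and the curvature map. In the fourth section, we prove the eigenspace decomposition (Proposition \ref{weights}) and deduce the theorem (Theorem \ref{main}). In the final section, we prove the compatibility with the log Frobenius descent (Theorem \ref{comp}).

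\subsection{Acknowledgments}
Several of the ideas used here come from earlier work. The module $\K$ is due to Ogus and Vologodsky, and to Schepler and Ohkawa in the log case. For its description by exponentials and gluing, see \cite{OV}, \cite{LSZ}, \cite{GLQ} and \cite{O2}; the comparison of local liftings goes back to Deligne and Illusie \cite{DI}. For $m=0$, the operators $\partial_{i,1}+\xi_i$ are the log form of the twisted connection of \cite{LSZ}. Projectors and decompositions by characters are classical in the proofs of Cartier descent and of the Cartier isomorphism (\cite[Theorem 5.1]{Kz}, \cite[4.12]{K}). The closest precedent for our method is Stadnik's use of the Artin--Schreier equation for Euler operators to split the algebra of differential operators of level $0$ on toric varieties \cite{St}.

\subsection{Conventions}
We fix a prime $p$ and an integer $m\geq0$, and put $N=p^{m+1}$. For $k\in\mathbb N$ we put $q_k=\lfloor k/p^m\rfloor$, and for $\uk\in\mathbb N^r$ we put $q_{\uk}!=\prod_i q_{k_i}!$. The standard basis of $\mathbb N^r$ is $\underline\varepsilon_1,\dots,\underline\varepsilon_r$. We use Lucas' congruence $\binom nk\equiv\prod_s\binom{n_s}{k_s}\pmod p$, where $n_s$ and $k_s$ are the digits of $n$ and $k$ in base $p$. In particular $\binom n{p^s}\equiv n_s$.

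Log structures are written multiplicatively. Sheaves are \'etale sheaves, and we identify \'etale sites along universal homeomorphisms. Modules are not assumed to be quasi-coherent or nilpotent.

\section{Differential operators and indexed algebras}

This section reviews the objects which appear in the theorem. The references are \cite{B}, \cite{L} and \cite{M}.

\subsection{Logarithmic differential operators of higher level}
Let $X\to S$ be a log smooth morphism of fine log schemes over $\Z/p^2\Z$. Let $P^n$ be the $n$-th neighborhood of $X$ in the log $m$-PD envelope of the diagonal, and let $p_0,p_1:P^n\to X$ be the projections. The $(n+1)$-st power of the ideal of $X$ in $P^n$ is zero, and the sections of this ideal satisfy $x^k=q_k!\,x^{\{k\}}$. For $t\in\cM_X^{gp}$, a section $\eta_t$ of this ideal is defined by $p_1^*t=(1+\eta_t)\,p_0^*t$.

Locally there are \emph{coordinates}, that is, sections $t_1,\dots,t_r$ of $\cM_X^{gp}$ such that the $d\log t_i$ form a basis of $\Omega^1_{X/S}$. Put $\eta_i=\eta_{t_i}$. Through either projection, $\cO_{P^n}$ is free over $\cO_X$ on the $\eta^{\{\uk\}}=\prod_i\eta_i^{\{k_i\}}$ with $|\uk|\leq n$ \cite[Proposition 2.2.1]{M}. The ring $\cD=\cD^{(m)}_{X/S}$ is the union of the duals of the $\cO_{P^n}$, taken through $p_0$. We denote the dual basis by $\partial_{\langle\uk\rangle}$, and we put $\partial_{i,k}=\partial_{\langle k\underline\varepsilon_i\rangle}$.

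A $\cD$-module structure on an $\cO_X$-module $E$ amounts to a \emph{stratification}: a compatible family of isomorphisms $\epsilon_n:p_1^*E\to p_0^*E$ on the $P^n$, with $\epsilon_0=\mathrm{id}$, satisfying the cocycle condition on each $P^n\times_XP^{n'}$. The two are related by
\begin{equation}\label{taylor}
\epsilon_n(p_1^*x)=\sum_{|\uk|\leq n}\eta^{\{\uk\}}\,p_0^*(\partial_{\langle\uk\rangle}x).
\end{equation}

\begin{pro}\label{formulas}
Suppose that coordinates are given.

{\rm(1)} The $\Z_{(p)}$-span $\Lambda$ of the polynomials $q_{\uk}!\prod_i\binom{H_i}{k_i}$ is a subring of $\mathbb Q[H_1,\dots,H_r]$, and sending these polynomials to the $\partial_{\langle\uk\rangle}$ defines a ring homomorphism $\Lambda\to\cD$. In particular the $\partial_{\langle\uk\rangle}$ commute.

{\rm(2)} The ring $\cD$ is generated by $\cO_X$ and the $\partial_{i,p^s}$ with $0\leq s\leq m$.

{\rm(3)} The natural map $\cD\to\cD^{(m+1)}_{X/S}$ sends $\partial_{\langle\uk\rangle}$ to $q_{\uk}!/\prod_i\lfloor k_i/N\rfloor!$ times the basis element of index $\uk$.
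\end{pro}

\begin{proof}
Lemme 2.3.4 of \cite{M} is the following formula, whose coefficients lie in $\Z_{(p)}$:
\[
\partial_{\langle\uk'\rangle}\partial_{\langle\uk''\rangle}
=\sum_{\uk',\uk''\leq\uk\leq\uk'+\uk''}
\frac{\uk!}{(\uk'+\uk''-\uk)!\,(\uk-\uk')!\,(\uk-\uk'')!}\,
\frac{q_{\uk'}!\,q_{\uk''}!}{q_{\uk}!}\,\partial_{\langle\uk\rangle}.
\]
The polynomials in (1) have the same multiplication table, as one sees by counting pairs of subsets of a finite set according to the size of their union. For (2) and (3), see Proposition 2.3.1 and formula (2.6) of \cite{M}.
\end{proof}

\subsection{Indexed algebra associated to a log structure}
From now on $X$ and $S$ are of characteristic $p$. Put $\cI=\cM_X^{gp}/\cO_X^*$, and let $\cJ$ be a sheaf of $\cI$-sets. A $\cJ$-indexed $\cO_X$-module $E$ is a family of $\cO_U$-modules $E_j$, for $U$ \'etale over $X$ and $j\in\cJ(U)$, compatible with restriction. Indexed algebras, modules over them and tensor products are defined like their graded analogues, to which they reduce on stalks. If $M$ is $\cI$-indexed and $E$ is $\cJ$-indexed, then $\cHom(M,E)$ is $\cJ$-indexed: its sections of degree $j$ send each $M_d$ to $E_{d+j}$.

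For a section $d$ of $\cI$, let $\cA_d$ be the line bundle associated to the $\cO_X^*$-torsor of liftings of $d$ to $\cM_X^{gp}$. Each lifting $t$ gives a basis $e_t$ of $\cA_d$. With the product $e_te_{t'}=e_{tt'}$, these line bundles form a commutative $\cI$-indexed algebra $\cA=\cA_X^{gp}$. It has the stratification $p_1^*e_t\mapsto(1+\eta_t)\,p_0^*e_t$. This formula is the same in every level, so the action of $\cD$ on $\cA$ factors through $\cD^{(m+1)}_{X/S}$. Given coordinates, the $\theta_i=e_{t_i}$ are units of $\cA$. For $a\in\Z^r$ put $\theta^a=\prod_i\theta_i^{a_i}$. Expanding $\prod_i(1+\eta_i)^{a_i}$ in (\ref{taylor}) gives
\begin{equation}\label{theta}
\partial_{i,k}(\theta^a)=\binom{a_i}{k}\theta^a\qquad(0\leq k\leq p^m).
\end{equation}

The sheaf $\tD=\cA\otimes_{\cO_X}\cD$ is an $\cI$-indexed ring containing $\cA$ and $\cD$, with the Leibniz rule
\begin{equation}\label{leibniz}
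\partial_{\langle\uk\rangle}\cdot\alpha=\sum_{\ul\leq\uk}\frac{q_{\uk}!}{q_{\ul}!\,q_{\uk-\ul}!}\,\partial_{\langle\ul\rangle}(\alpha)\,\partial_{\langle\uk-\ul\rangle}\qquad(\alpha\in\cA);
\end{equation}
see \cite[4.1]{M}. Note that all the coefficients equal $1$ when $|\uk|\leq p^m$.

Let $\cB\subset\cA$ be the subalgebra of horizontal sections, that is, of sections killed by $\partial_{\langle\uk\rangle}$ for all $\uk\neq0$. It is central in $\tD$ by (\ref{leibniz}). This is Montagnon's $\cB^{(m+1)}_{X/S}$ (see Corollary \ref{free}).

\subsection{The relative Frobenius}
Let $X''$ be the base change of $X$, in fine log schemes, by the $(m+1)$-st power of the absolute Frobenius of $S$. The natural morphism $X\to X''$ factors uniquely as a purely inseparable morphism $F:X\to X'$ followed by a log \'etale morphism $X'\to X''$ \cite[4.10]{K}. In particular $F$ is exact and is a homeomorphism. If $\pi:X'\to X$ denotes the projection, then $\pi F$ raises functions and sections of $\cM_X$ to the $N$-th power.

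We put $\cT=\cT_{X'/S}$ and $\OG=\hat\Gamma_{\cdot}\cT=\prod_n\Gamma_n\cT$. Given coordinates, the $d\log\pi^*t_i$ form a basis of $\Omega^1_{X'/S}$. We denote the dual basis of $\cT$ by $\xi_1,\dots,\xi_r$. In $\OG$ we have $\xi_i^p=p!\,\xi_i^{[p]}=0$.

\begin{lemm}\label{frob}
The morphism $F$ is a finite universal homeomorphism of finite presentation, its differential $dF$ is zero, and $Fp_0=Fp_1$ on each $P^n$. In particular $\cO_{X'}$ maps to $\cB$.
\end{lemm}

\begin{proof}
A homeomorphism of schemes is affine. Since $f^N=F^*\pi^*f$, the morphism $F$ is radicial and $\cO_X$ is integral over $\cO_{X'}$. Both $X$ and $X'$ are locally of finite presentation over $S$, so the first assertion follows. The second holds because $F^*d\log\pi^*t_i=N\,d\log t_i=0$.

A section $x$ of the ideal of $X$ in $P^n$ satisfies $x^N=p!\,x^{\{N\}}=0$. Hence $p_0^*f^N=p_1^*f^N$ for $f\in\cO_X$, and $p_0^*t^N=p_1^*t^N$ for $t\in\cM_X$. So the $S$-morphisms $Fp_0$ and $Fp_1$ have the same composite with the log \'etale morphism $X'\to X''$. They agree on $X$, and therefore they are equal.
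\end{proof}

\section{The $p^{m+1}$-curvature map}

In this section we prove the relations stated in the introduction, construct $\K$, and read off the curvature map from it.

\subsection{An Artin--Schreier relation}

\begin{lemm}\label{AS}
Suppose that coordinates are given, and put $\psi_i=\partial_{i,N}$.

{\rm(1)} If $k<p^m$ has digits $k_s$ in base $p$, then $\partial_{i,k}=\prod_{s<m}\binom{\partial_{i,p^s}}{k_s}$.

{\rm(2)} We have $\partial_{i,p^s}^{\,p}=\partial_{i,p^s}$ for $s<m$, and $\partial_{i,p^m}^{\,p}-\partial_{i,p^m}=\psi_i$.

{\rm(3)} The $\psi_i$ kill $\cA$ and are central in $\tD$. The subsheaf $\mathcal N=\bigoplus_i\cO_X\psi_i$ of $\cD$ does not depend on the coordinates.
\end{lemm}

\begin{proof}
Write $H=H_i$. Let $f\in\mathbb Q[H]$ have degree at most $N$ and satisfy $f(\mathbb N)\subset p\Z$. By Newton's interpolation formula, $f=\sum_{k\leq N}c_k\binom Hk$ with $c_k\in p\Z$. Now $q_k!$ is prime to $p$ for $k<N$, and $q_N!=p!$. Hence $f\in\Lambda$, and its image in $\cD$ is $(c_N/p!)\,\psi_i$. In particular the image is zero if $\deg f<N$.

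By the congruences of Lucas and Fermat, this applies to
\[
\binom Hk-\prod_{s<m}\binom{\binom H{p^s}}{k_s}\quad(k<p^m)
\qquad\text{and}\qquad
\binom H{p^s}^p-\binom H{p^s}\quad(s\leq m).
\]
All these polynomials have degree less than $N$, except the last one for $s=m$. For that one, Lucas' congruence gives
\[
\frac{c_N}{p!}=\frac{N!}{p!\,(p^m!)^p}=\prod_{j=1}^p\binom{jp^m-1}{p^m-1}\equiv1\pmod p.
\]
This proves (1) and (2).

For $|\uk|\leq N$, the factor in Proposition \ref{formulas} (3) is a unit unless $\uk=N\underline\varepsilon_i$ for some $i$, and then it is $p!=0$. So $\mathcal N$ is the sheaf of operators of order at most $N$ with zero image in $\cD^{(m+1)}_{X/S}$. It is therefore independent of the coordinates, and it kills $\cA$. In (\ref{leibniz}) for $\psi_i$, the coefficients $p!/(q_l!\,q_{N-l}!)$ vanish for $0<l<N$. Thus $\psi_i$ commutes with $\cA$. It also commutes with the $\partial_{\langle\uk\rangle}$, so it is central.
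\end{proof}

\subsection{Liftings of Frobenius}\label{lifts}
For the rest of the paper, $X\to S$ is also integral, and we fix a lifting of $X'\to S$ modulo $p^2$. This means a morphism $\tilde X'\to\tilde S$ of fine log schemes flat over $\Z/p^2\Z$ whose reduction is $X'\to S$. We denote these data by $\mathcal X/\mathcal S$.

We use three facts from \cite[3.9, 3.14, 4.5]{K}.
\begin{itemize}
\item Along an exact closed immersion with square-zero ideal, the local liftings of a morphism to a log smooth target form a torsor under the log derivations with values in the ideal.
\item A log smooth $S$-scheme has, locally, a log smooth lifting to $\tilde S$, and any two such liftings are locally isomorphic.
\item An integral log smooth morphism is flat.
\end{itemize}
Note that $\tilde X'\to\tilde S$ is log smooth. Indeed, $\tilde X'$ maps locally to a log smooth lifting of $X'$ by a morphism which is the identity modulo $p$, and the flatness of $\tilde X'$ forces this morphism to be an isomorphism.

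\begin{defi}
A \emph{test object} is a fine log scheme $\tilde T$ over $\tilde S$, flat over $\Z/p^2\Z$, together with an $S$-morphism $g$ from its reduction $T$ to an \'etale open of $X'$, such that $g$ is a finite universal homeomorphism of finite presentation. A morphism of test objects is an $\tilde S$-morphism whose reduction commutes with the maps to $X'$.
\end{defi}

For a test object $\tilde T$, let $\cL_{\tilde T}$ be the sheaf of $\tilde S$-morphisms $\ell:\tilde T\to\tilde X'$ lifting $g$. Since $p\cO_{\tilde T}\cong\cO_T$, it is a torsor under $g^*\cT$, the action being given by
\begin{equation}\label{torsor}
(\ell+D)^*t=\bigl(1+p\langle D,d\log t\rangle\bigr)\,\ell^*t\qquad(t\in\cM^{gp}_{\tilde X'}).
\end{equation}
The $\cO_{X'}$-module $\cO_T$ is finitely presented, so on affine opens tensoring with it commutes with products. Hence $\hat\Gamma_{\cdot}(g^*\cT)=\cO_T\otimes_{\cO_{X'}}\OG$. The map $D\mapsto\exp(D)=\sum_nD^{[n]}$ is a homomorphism from $g^*\cT$ to the units of this ring. We let $\K_{\tilde T}$ be the invertible $\cO_T\otimes\OG$-module which has a local basis $[\ell]$ for each local section $\ell$ of $\cL_{\tilde T}$, subject to
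\begin{equation}\label{exp}
[\ell+D]=\exp(-D)\,[\ell].
\end{equation}
A morphism $u:\tilde T_1\to\tilde T_2$ satisfies $(\ell+D)u=\ell u+u^*D$. So it induces an isomorphism
\begin{equation}\label{pull}
u^*\K_{\tilde T_2}\xrightarrow{\ \cong\ }\K_{\tilde T_1},\qquad u^*[\ell]\mapsto[\ell u],
\end{equation}
and these isomorphisms are compatible with composition.

Let $\tilde U$ be a log smooth lifting of an \'etale open $U$ of $X$. It is integral over $\tilde S$, because integrality depends only on the sheaves $\cM/\cO^*$. Hence it is flat, and it is a test object with $g=F$.

\begin{lemm}\label{rigid}
For a morphism of test objects $u:\tilde T\to\tilde U$, the isomorphism {\rm(\ref{pull})} depends only on the reduction of $u$.
\end{lemm}

\begin{proof}
Two morphisms $u,u'$ with the same reduction differ by a log derivation $\delta$. Then $\ell u$ and $\ell u'$ differ by $\delta\circ dF$, which is zero.
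\end{proof}

Any two liftings of $U$ are locally isomorphic. By Lemma \ref{rigid}, the resulting identifications of the $\K_{\tilde U}$ are canonical and transitive. So these modules glue to an invertible $\cO_X\otimes_{\cO_{X'}}\OG$-module $\K$ on $X$.

Let $\tilde P^n$ be the analogue of $P^n$ for $\tilde U\to\tilde S$. It is finite and locally free over $\tilde U$, and it reduces to $P^n$. By Lemma \ref{frob}, it is a test object with $g=Fp_0=Fp_1$, and both projections to $\tilde U$ are morphisms of test objects. Thus (\ref{pull}) gives $\OG$-linear isomorphisms
\[
\epsilon_n:\ p_1^*\K\xrightarrow{\ \cong\ }\K_{\tilde P^n}\xleftarrow{\ \cong\ }p_0^*\K .
\]
As (\ref{pull}) is compatible with composition, the $\epsilon_n$ are compatible with each other and with isomorphisms between liftings of $U$. For the same reason, applied to the test object $\tilde P^n\times_{\tilde U}\tilde P^{n'}$, they satisfy the cocycle condition. Hence $\K$ is a $\cD$-module, and the actions of $\cD$ and $\OG$ commute.

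\begin{rem}\label{same}
The module $\K$ is the module $\K^{(m)}_{\mathcal X/\mathcal S}$ of \cite{O1}. The latter is defined as the dual of the algebra of polynomial functions on the torsor $\cL_{\tilde U}$, with the stratification obtained by pulling back this torsor to the $\tilde P^n$. The divided power $D^{[n]}$ acts on polynomial functions as a divided derivative, and on the dual contragrediently, as $(-1)^n$ times the transpose. The choice of $\ell$ identifies the polynomial functions with $S^{\cdot}(g^*\Omega^1_{X'/S})$, so evaluation at $\ell$ is a basis $\mathrm{ev}_\ell$ of the dual over $\hat\Gamma_{\cdot}(g^*\cT)$. Taylor's formula reads $\mathrm{ev}_{\ell+D}=\exp(-D)\,\mathrm{ev}_\ell$. Thus $[\ell]\mapsto\mathrm{ev}_\ell$ is an isomorphism. It commutes with (\ref{pull}), and hence with the stratifications.
\end{rem}

\subsection{The $p^{m+1}$-curvature map}
Suppose that coordinates $t_i$ are given. Locally, choose $\tilde U$ as above, liftings $\tilde t_i$ of the $t_i$ to $\tilde U$, and liftings $\tilde t_i'$ of the $\pi^*t_i$ to $\tilde X'$. For any $\ell\in\cL_{\tilde U}$, the sections $\ell^*\tilde t_i'$ and $\tilde t_i^{\,N}$ differ by a factor in $1+p\cO_{\tilde U}$. So by (\ref{torsor}) there is a unique $\ell$ such that
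\begin{equation}\label{standard}
\ell^*\tilde t_i'=\tilde t_i^{\,N}\qquad(1\leq i\leq r).
\end{equation}
We call $v=[\ell]$ a \emph{standard basis} of $\K$.

\begin{lemm}\label{basis}
A standard basis satisfies $\partial_{i,k}v=0$ for $0<k<p^m$, and $\partial_{i,p^m}v=-\xi_iv$.
\end{lemm}

\begin{proof}
We work on $\tilde P^n$ with $n=p^m$, and put $\tilde\eta_i=\eta_{\tilde t_i}$. There $\tilde\eta_i^{\,n}\tilde\eta_j^{\,n}=0$ for all $i,j$. Raising the congruence $(1+\tilde\eta_i)^n\equiv1+\tilde\eta_i^{\,n}\pmod p$ to the $p$-th power gives an equality modulo $p^2$. Therefore
\[
\frac{(\ell p_1)^*\tilde t_i'}{(\ell p_0)^*\tilde t_i'}=(1+\tilde\eta_i)^N=(1+\tilde\eta_i^{\,n})^p=1+p\,\tilde\eta_i^{\,n}.
\]
By (\ref{torsor}), this means $\ell p_1=\ell p_0+\sum_i\eta_i^n\xi_i$. By (\ref{exp}),
\[
\epsilon_n(p_1^*v)=\exp\Bigl(-\sum_i\eta_i^n\xi_i\Bigr)\,p_0^*v=\Bigl(1-\sum_i\eta_i^n\xi_i\Bigr)\,p_0^*v.
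\]
Since $\eta_i^n=\eta_i^{\{n\}}$, the assertion follows from (\ref{taylor}).
\end{proof}

\begin{Prod}\label{curv}
For each local section $\xi$ of $\cT$, there is a unique section $\beta(\xi)$ of $\mathcal N$ which acts on $\K$ as $\xi\in\OG$ does. The map $\beta$ is $\cO_{X'}$-linear, and $\beta(\xi_i)=\psi_i$ in every system of coordinates. It is called the $p^{m+1}$-curvature map.
\end{Prod}

\begin{proof}
By Lemmas \ref{AS} (2) and \ref{basis}, a standard basis satisfies
\[
\psi_iv=(\partial_{i,p^m}^{\,p}-\partial_{i,p^m})v=\bigl((-\xi_i)^p+\xi_i\bigr)v=\xi_iv.
\]
The operator $\psi_i$ commutes with $\cO_X$ and $\OG$. Hence $\sum_if_i\psi_i$ acts on $\K$ as multiplication by $\sum_if_i\otimes\xi_i$. The $\xi_i$ are linearly independent over $\cO_X$ in $\cO_X\otimes\OG$, and all the assertions follow.
\end{proof}

The formula $\beta(\xi_i)=\psi_i$ shows that $\beta$ does not depend on the lifting and that it is the curvature map of \cite{O1}. By Lemma \ref{AS} (3), it extends to a ring homomorphism from $S^{\cdot}\cT$ to the center of $\tD$.

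\section{The global Cartier transform}

We put
\[
\tD^\gamma=\tD\otimes_{S^{\cdot}\cT}\OG,\qquad\OGB=\cB\otimes_{\cO_{X'}}\OG,\qquad\K^{\cA}=\cA\otimes_{\cO_X}\K=\tD\otimes_{\cD}\K .
\]
Equivalently, $\tD^\gamma$ is the scalar extension of $\tD$ from $\cB\otimes S^{\cdot}\cT$ to $\OGB$, as it is written in \cite{O1}. The ring $\OGB$ maps to the center of $\tD^\gamma$. By Proposition-Definition \ref{curv}, $\K^{\cA}$ is an $\cI$-indexed $\tD^\gamma$-module. We denote by $\MIC^{\cA,\cJ}(X/S)$ the category of $\cJ$-indexed $\tD^\gamma$-modules, and by $\HIG^{\cB,\cJ}(X'/S)$ that of $\cJ$-indexed $\OGB$-modules.

\subsection{The weight decomposition}
In this subsection we fix coordinates, and we put $W=\{0,\dots,N-1\}^r$. Define commuting sections of $\tD^\gamma$ of degree $0$ by
\[
\nabla_{i,k}=\partial_{i,k}\quad(0\leq k<p^m),\qquad\nabla_{i,p^m}=\partial_{i,p^m}+\xi_i .
\]
In $\tD^\gamma$ we have $\psi_i=\xi_i$ and $\xi_i^p=0$. So Lemma \ref{AS} (2) gives
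\begin{equation}\label{split}
\nabla_{i,p^s}^{\,p}=\nabla_{i,p^s}\qquad(0\leq s\leq m).
\end{equation}
Let $E$ be a $\cJ$-indexed $\tD^\gamma$-module. As $\xi_i$ is central, (\ref{leibniz}) gives
\begin{equation}\label{leibniz2}
\nabla_{i,k}(\alpha x)=\sum_{l=0}^k\partial_{i,l}(\alpha)\,\nabla_{i,k-l}(x)\qquad(\alpha\in\cA,\ x\in E,\ k\leq p^m).
\end{equation}

\begin{defi}
A section $x$ of $E$ has \emph{weight} $a\in\Z^r$ if $\nabla_{i,k}x=\binom{a_i}kx$ for all $i$ and all $k\leq p^m$. These sections form a $\cJ$-indexed $\OGB$-submodule $E[a]$.
\end{defi}

\begin{pro}\label{weights}
We have $E=\bigoplus_{a\in W}E[a]$, and multiplication by $\theta^a$ is a bijection from $E[0]$ to $E[a]$.
\end{pro}

\begin{proof}
Let $a_{i,s}$ denote the $s$-th digit of $a_i$. By (\ref{split}), the elements
\[
\Pi_a=\prod_{i=1}^r\prod_{s=0}^m\bigl(1-(\nabla_{i,p^s}-a_{i,s})^{p-1}\bigr)\qquad(a\in W)
\]
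are orthogonal idempotents with sum $1$, and $\Pi_aE$ is the joint eigenspace on which each $\nabla_{i,p^s}$ acts as $a_{i,s}=\binom{a_i}{p^s}$. For $k<p^m$, Lemma \ref{AS} (1) and Lucas' congruence show that $\nabla_{i,k}$ acts on $\Pi_aE$ as $\prod_s\binom{a_{i,s}}{k_s}=\binom{a_i}k$. Hence $\Pi_aE=E[a]$, which proves the first assertion.

For $a,b\in\Z^r$ and $x\in E[b]$, formulas (\ref{theta}) and (\ref{leibniz2}) give
\[
\nabla_{i,k}(\theta^ax)=\sum_{l=0}^k\binom{a_i}l\binom{b_i}{k-l}\theta^ax=\binom{a_i+b_i}k\theta^ax .
\]
So $\theta^a$ maps $E[0]$ to $E[a]$, and $\theta^{-a}$ maps $E[a]$ to $E[0]$.
\end{proof}

\begin{cor}\label{free}
The algebra $\cB$ is the joint kernel on $\cA$ of the $\partial_{i,p^s}$ with $s\leq m$, and $\cA=\bigoplus_{a\in W}\cB\,\theta^a$.
\end{cor}

\begin{proof}
The $\psi_i$ kill $\cA$, so $\cA$ is a $\tD^\gamma$-module on which $\OG$ acts through its augmentation. By the preceding proof, the joint kernel is $\cA[0]$. It contains $\cB$. Conversely, a section $\alpha$ of $\cA[0]$ is central in $\tD$ by (\ref{leibniz}) and Proposition \ref{formulas} (2). Hence $\partial_{\langle\uk\rangle}(\alpha)=\alpha\,\partial_{\langle\uk\rangle}(1)=0$ for $\uk\neq0$. Thus $\cA[0]=\cB$, and Proposition \ref{weights} applies.
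\end{proof}

This joint kernel is the local description of $\cB^{(m+1)}_{X/S}$ in \cite[4.2.1]{M}, so the corollary recovers Montagnon's freeness theorem.

\subsection{The global Cartier transform}
We can now prove the main theorem. By Remark \ref{same}, the functors in it are those of \cite[Theorem 5.19]{O1}.

\begin{theo}\label{main}
Let $X\to S$ be an integral log smooth morphism of fine log schemes of characteristic $p$, with a lifting $\tilde X'\to\tilde S$ of $X'\to S$ modulo $p^2$. For every sheaf of $\cI$-sets $\cJ$, the functor
\[
C_{\mathcal X/\mathcal S}:\MIC^{\cA,\cJ}(X/S)\to\HIG^{\cB,\cJ}(X'/S),\qquad E\mapsto\cHom_{\tD^\gamma}(\K^{\cA},E)
\]
is an equivalence of categories, with quasi-inverse $E'\mapsto\K^{\cA}\otimes_{\OGB}E'$.
\end{theo}

\begin{proof}
Write $C=C_{\mathcal X/\mathcal S}$. There are natural homomorphisms
\[
\K^{\cA}\otimes_{\OGB}C(E)\to E,\quad\kappa\otimes\varphi\mapsto\varphi(\kappa),
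\qquad\qquad
E'\to C(\K^{\cA}\otimes_{\OGB}E'),\quad x\mapsto(\kappa\mapsto\kappa\otimes x).
\]
We show that they are bijective. This is a local question, so we may choose coordinates and a standard basis $v$. Then $v$ is a basis of $\K^{\cA}$ over $\cA\otimes_{\cO_{X'}}\OG$, and it has weight $0$ by Lemma \ref{basis}.

We claim that $\varphi\mapsto\varphi(v)$ identifies $C(E)$ with $E[0]$. The map is injective, and its image lies in $E[0]$. Conversely, given $x\in E[0]$, let $\varphi$ be the $\cA\otimes\OG$-linear map with $\varphi(v)=x$. For $\alpha\in\cA$, $h\in\OG$ and $k\leq p^m$, formula (\ref{leibniz2}) gives
\[
\nabla_{i,k}(\alpha hv)=\partial_{i,k}(\alpha)\,hv,\qquad\nabla_{i,k}(\alpha hx)=\partial_{i,k}(\alpha)\,hx .
\]
So $\varphi$ commutes with the $\nabla_{i,k}$. Together with $\cA$ and $\OG$, these generate $\tD^\gamma$ by Proposition \ref{formulas} (2). This proves the claim.

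By Corollary \ref{free}, the $\theta^av$ with $a\in W$ form a basis of $\K^{\cA}$ over $\OGB$. Hence, for every $E'$,
\begin{equation}\label{tensor}
\K^{\cA}\otimes_{\OGB}E'=\bigoplus_{a\in W}\theta^av\otimes E'.
\end{equation}
The first homomorphism now reads
\[
\bigoplus_{a\in W}\theta^av\otimes E[0]\to E,\qquad\theta^av\otimes x\mapsto\theta^ax,
\]
and it is bijective by Proposition \ref{weights}.

The second reads $E'\to(\K^{\cA}\otimes E')[0]$, $x\mapsto v\otimes x$. The summand of index $a$ in (\ref{tensor}) has weight $a$, and the sum of the parts of weight $a\in W$ is direct. So the part of weight $0$ is exactly $v\otimes E'$, and the second homomorphism is bijective as well.
\end{proof}

The splitting from which the theorem is deduced in \cite{O1} is now a consequence.

\begin{cor}
The action map $\tD^\gamma\to\mathcal{E}nd_{\OGB}(\K^{\cA})$ is an isomorphism.
\end{cor}

\begin{proof}
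Locally, the $\theta^{b-a}\Pi_a$ with $a,b\in W$ act as the matrix units for the basis $(\theta^av)_{a\in W}$, so the map is surjective. A section of the kernel kills every module of the form $\K^{\cA}\otimes E'$. By Theorem \ref{main} with $\cJ=\cI$, it kills $\tD^\gamma$ itself, so it is zero.
\end{proof}

\begin{rem}
Each $\cA_d$ is locally generated by a unit of $\cA$. Hence $E\mapsto\cA\otimes_{\cO_X}E$ is an equivalence from ordinary $\cD\otimes_{S^{\cdot}\cT}\OG$-modules to $\MIC^{\cA,\cI}(X/S)$, with the part of degree $0$ as quasi-inverse. So these modules are equivalent to $\HIG^{\cB,\cI}(X'/S)$. For trivial log structures we obtain the global Cartier transform of level $m$ for smooth schemes.
\end{rem}

\section{Compatibility}

In this section we compare $C_{\mathcal X/\mathcal S}$ with the transform of level $0$ through Montagnon's Frobenius descent functor.

\subsection{Frobenius descent}
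Let $F_m:X\to Y=X^{(m)}$ be the $m$-th relative Frobenius. By the uniqueness in \cite[4.10]{K}, $F$ is the composite of $F_m$ and the first relative Frobenius $Y\to X'$ of $Y$.

The log smooth morphism $Y\to S$ is integral. Indeed, let $Q$, $R$, $P$ be the stalks of $\cM/\cO^*$ on $S$, $Y$, $X$ at corresponding points. We check the criterion of \cite[4.1]{K}. Suppose that $a_1b_1=a_2b_2$ with $a_1,a_2\in Q$ and $b_1,b_2\in R$. As $Q\to P$ is integral, there are $a_3,a_4\in Q$ such that $a_1a_3=a_2a_4$ and $b_1/a_3\in R^{gp}$ maps into $P$. As $R\to P$ is exact, $b_1/a_3$ lies in $R$, as required.

So Section 3 applies to $Y$ in level $0$, with the same lifting $\tilde X'$. It gives a module $\K_Y$ over $\cD_Y=\cD^{(0)}_{Y/S}$ and $\OG$. Coordinates $t_i$ on $X$ pull back along the projection $Y\to X$ to coordinates $y_i$ with $F_m^*y_i=t_i^{p^m}$, and both systems define the same $\xi_i$. We write $\partial^Y_{\langle\uk\rangle}$ for the corresponding basis of $\cD_Y$.

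By \cite[Propositions 3.3.1 and 3.4.1]{M}, $F_m^*$ is a functor from $\cD_Y$-modules to $\cD$-modules, with
\begin{equation}\label{raise}
\partial_{\langle p^m\uk\rangle}(1\otimes x)=1\otimes\partial^Y_{\langle\uk\rangle}x,\qquad
\partial_{\langle\ul\rangle}(1\otimes x)=0\quad\text{if }\ul\notin p^m\mathbb N^r.
\end{equation}
The Frobenius descent of an indexed $\tD$-module $E$ is $\mathbb F(E)=\cHom_{\cD}(F_m^*\cD_Y,E)$. By (\ref{raise}), evaluation at $1\otimes1$ embeds $\mathbb F(E)$ in $E$, and $\partial^Y_{\langle\uk\rangle}$ acts on it as $\partial_{\langle p^m\uk\rangle}$. We recall from \cite[4.2.1]{M} that $\cB^{(m)}=\mathbb F(\cA)$ is the subalgebra of $\cA$ killed locally by the $\partial_{i,p^s}$ with $s<m$, and that $\mathbb F(E)$ is a module over the ring $\tD_Y=\cB^{(m)}\otimes_{\cO_Y}\cD_Y$ defined by the Leibniz rule. We do not use the theorem that $\mathbb F$ is an equivalence.

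The $p$-curvature $\partial^Y_{i,p}$ acts on $\mathbb F(E)$ as $\psi_i$. In particular it kills $\cB^{(m)}$, so it is central in $\tD_Y$. Put $\tD_Y^\gamma=\tD_Y\otimes_{S^{\cdot}\cT}\OG$, and let $\MIC^{\cB,\cJ}(Y/S)$ be the category of $\cJ$-indexed $\tD^\gamma_Y$-modules. With $\K_Y^{\cB}=\cB^{(m)}\otimes_{\cO_Y}\K_Y$ and $C'=\cHom_{\tD_Y^\gamma}(\K_Y^{\cB},-)$, we obtain functors
\[
\MIC^{\cA,\cJ}(X/S)\xrightarrow{\ \mathbb F\ }\MIC^{\cB,\cJ}(Y/S)\xrightarrow{\ C'\ }\HIG^{\cB,\cJ}(X'/S).
\]

\subsection{The compatibility theorem}
The following statement contains Theorems 6.7 and 6.9 of \cite{O1}.

\begin{theo}\label{comp}
There is a natural isomorphism $C'\circ\mathbb F\cong C_{\mathcal X/\mathcal S}$. The functors $C'$ and $\mathbb F$ above are equivalences, and $\mathbb F(\K^{\cA})\cong\K_Y^{\cB}$.
\end{theo}

\begin{proof}
Locally, lift $F_m$ to a morphism $u:\tilde U\to\tilde V$ between log smooth liftings of $X$ and $Y$. This is a morphism of test objects. By Lemma \ref{rigid} for $Y$, the isomorphisms (\ref{pull}) do not depend on the choices. They glue to an $\cO_X\otimes\OG$-linear isomorphism $\rho:F_m^*\K_Y\to\K$.

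We check locally that $\rho$ is $\cD$-linear. As in (\ref{standard}), we may choose $u$ with $u^*\tilde y_i=\tilde t_i^{\,p^m}$ and $\ell\in\cL_{\tilde V}$ with $\ell^*\tilde t_i'=\tilde y_i^{\,p}$, where $\tilde y_i$ lifts $y_i$. Then $v_Y=[\ell]$ and $\rho(1\otimes v_Y)=[\ell u]$ are standard bases. By Lemma \ref{basis} and (\ref{raise}), both $1\otimes v_Y$ and its image are killed by $\partial_{i,k}$ for $0<k<p^m$, and $\partial_{i,p^m}$ multiplies both by $-\xi_i$. The Leibniz rule and Proposition \ref{formulas} (2) now show that $\rho$ is $\cD$-linear.

Since $F_m^*\K_Y=F_m^*\cD_Y\otimes_{\cD_Y}\K_Y$, adjunction gives, for each section $j$ of $\cJ$,
\[
C'(\mathbb F(E))_j=\cHom_{\cD_Y,\OG}(\K_Y,\mathbb F(E)_j)\cong\cHom_{\cD,\OG}(F_m^*\K_Y,E_j)\cong\cHom_{\cD,\OG}(\K,E_j)=C_{\mathcal X/\mathcal S}(E)_j .
\]
Here the subscripts indicate maps linear over both rings. These isomorphisms are natural in $E_j$, so they respect the action of $\OGB$. This proves the first assertion.

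The proofs in Section 4 use only that $\cA$ is a commutative indexed algebra with a $\cD$-action satisfying the Leibniz rule, that it is killed by the curvature, and that it has local units satisfying (\ref{theta}). The algebra $\cB^{(m)}$ on $Y$ has these properties in level $0$, with the units $\theta_i^{p^m}$, because $\binom{p^ma}{p^s}\equiv0$ for $s<m$ and $\binom{p^ma}{p^m}\equiv a$. Its algebra of horizontal sections is $\cB$ by Corollary \ref{free}. So the proof of Theorem \ref{main} shows that $C'$ is an equivalence, and then so is $\mathbb F$. Finally, for $\cJ=\cI$, the functor $C'$ sends both $\mathbb F(\K^{\cA})$ and $\K_Y^{\cB}$ to $\OGB$, so these two modules are isomorphic.
\end{proof}

\end{document}
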